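\documentclass[12pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\Comp}{\mathbb C}
\newcommand{\Intg}{\mathbb Z}
\newcommand{\CP}{\Comp\mathrm{P}}
\newcommand{\eps}{\varepsilon}

\title[Elliptic genus and residues on curves]{The elliptic genus of
complete intersections from residues on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorbounov and Ochanine expressed the elliptic genus of a complete
intersection in a product of projective spaces as a sum over division
points. In this paper we show that their formula is false as stated,
and we prove a corrected form using only the residue theorem in one
variable. Under their hypotheses the genus is their sum, with the sign
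changed, plus explicit correction terms. The correction disappears for
a class of intersections that contains all their examples, and every
intersection whose Landau-Ginzburg potential has an isolated
singularity of order at least three.
\end{abstract}

\maketitle

Physics predicts that certain complete intersections have the same
elliptic genus as a Landau-Ginzburg orbifold \cite{GVW}, \cite{KYY},
\cite{EJ}, \cite{HV}. In concrete terms, a characteristic number should
equal a finite sum of values of elliptic functions. For Calabi-Yau
hypersurfaces this was proved by Gorbounov and Malikov \cite{GM} with
vertex algebras. Ma and Zhou \cite{MZ} showed that in a single
projective space the classical residue theorem suffices. Gorbounov and
Ochanine \cite{GO} then considered $t$ hypersurfaces in a product of
$t$ projective spaces, and derived their main formula
\cite[Theorem 9]{GO} from a global residue theorem in $t$ variables.
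Later approaches to identities of this kind use the equivariant McKay
correspondence \cite{L}, or Jeffrey-Kirwan residues obtained from a
path integral \cite{BEHT}.

The purpose of this paper is to give a proof for all $t$ that needs
only the residue theorem on a curve. The genus is a residue at the
intersection of $t$ divisors $A_1,\dots,A_t$ in a complex torus. The
finite sum is the total residue at the intersection of $t$ other
divisors $B_1,\dots,B_t$. We replace $A_k$ by $B_k$, one index at a
time. Each replacement is an instance of the residue theorem, and all
the terms it leaves over are supported on the sets $A_j\cap B_j$.

These terms are missing from \cite{GO}, and they need not vanish. In
fact \emph{Theorem 9 of \cite{GO} is false as stated}, so it cannot be
proved in its literal form. Its sign is wrong for even $t$, some of its
summands can be undefined, and there are examples that no change of
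sign repairs. (We refer throughout to the arXiv text of March 2006, and
have not compared it with the journal version.) We prove two statements
in its place. Theorem 1 has exactly the hypotheses of \cite{GO} and
restores the missing terms. Theorem 2 is the closed formula of
\cite{GO}, with the right sign and at every level, under a condition on
the degrees that we call admissibility.

The expression of the genus as a residue and the finite sum itself are
taken from \cite{GO}. For $t=1$ our argument is that of \cite{MZ}.
Lemma 2 is an elementary case of Parshin's reciprocity law \cite{P},
\cite{M}, which we prove directly. Residues at all the intersections of
the polar divisors, and the device of moving these divisors apart, also
appear in \cite{BEHT}.

Section 0 explains where admissibility comes from. Sections 1 and 2
contain the tools, and section 3 the two theorems. In section 4 we
recover the level 2 formulas of \cite{GO} and give the counterexamples.

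\addtocounter{section}{-1}

\section{Landau-Ginzburg Potentials}

Throughout, $N=(N_1,\dots,N_t)$ is a list of positive integers,
$M=(m_{ij})$ is a $t\times t$ integer matrix with $\det M\neq0$, and
$\mu_iz=\sum_jm_{ij}z_j$. We write $j\to k$ if $j\neq k$ and
$m_{jk}\neq 0$.

\begin{defn}
The pair $(M,N)$ is \emph{admissible} if each row has one of the forms
$$
\mu_jz=m_{jj}z_j\qquad\text{or}\qquad
\mu_jz=m_{jj}z_j+z_k\quad(k\neq j),
$$
and $\sum_{j\to k}N_j\leq N_k$ for every $k$.
\end{defn}

The Landau-Ginzburg potential of a complete intersection
$W_1=\dots=W_t=0$ is the polynomial $W=\sum_iW_i$ on
$V_1\oplus\dots\oplus V_t$, where $V_j=\Comp^{N_j}$ and $W_i$ is
homogeneous of degree $m_{ij}$ in the coordinates of $V_j$. The models
in \cite[\S0]{GO} require $W$ to have an isolated singularity. The
following variant of an argument in \cite[\S2]{KS} shows that this
leads to admissibility. It is used only in Corollary 1.

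\begin{lemma}
Suppose that every $W_i$ has total degree at least $3$ and that $0$ is
an isolated critical point of $W$. Then, after a reordering of the
rows, $(M,N)$ is admissible and $\det M>0$.
\end{lemma}

\begin{proof}
Since $dW$ is not identically zero on $V_j$, some $W_i$ has total
degree at most $1$ in the other blocks. Then $m_{ij}$ is the only entry
$\geq2$ in row $i$. So different $j$ use different rows, and we may
take $i=j$. The rows now have the required form, and $\det M>0$ by
diagonal dominance.

Fix $k$ and let $U=\bigoplus_{j\to k}V_j$. If $i\not\to k$, then
$dW_i=0$ on $U$, because $m_{ii}\geq2$. If $i\to k$, only the
derivatives of $W_i$ along $V_k$ can be non-zero on $U$. Thus the
critical points in $U$ are cut out by $N_k$ equations. As $0$ is
isolated among them, $\dim U\leq N_k$.
\end{proof}

\section{Jacobi Functions}

Let $L\subset\Lambda\subset\Comp$ be lattices, let $G=\Lambda/L$, and
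let $\chi$ be a character of $G$, viewed also as a character of
$\Lambda$. The sign $\equiv$ between complex numbers means congruence
modulo $\Lambda$. We fix a \emph{normalized Jacobi function} $f$. This
is a meromorphic function with
$$
f(u+\lambda)=\chi(\lambda)f(u)\qquad(\lambda\in\Lambda),
$$
whose only poles are simple poles at the points of $\Lambda$, and whose
residue at $0$ is $1$.

The residue theorem for $f'/f$ shows that the zeroes of $f$ are simple
and form one coset $r+\Lambda$, with $r\notin\Lambda$. For
$\rho\equiv r$, the product $f(u)f(\rho-u)$ is elliptic and has no
poles, so it is a constant $c(\rho)$. Letting $u\to0$, we get
\begin{equation}\label{modulus}
f(u)f(\rho-u)=c(\rho)=-f'(\rho),\qquad
c(\rho+\lambda)=\chi(\lambda)c(\rho).
\end{equation}

We shall need to move the zeroes of $f$ while keeping its poles. The
Weierstrass function $\sigma$ of $\Lambda$ is entire, has simple zeroes
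exactly on $\Lambda$, and satisfies
$\sigma(u+\lambda)=\pm e^{\eta(\lambda)(u+\lambda/2)}\sigma(u)$, where
$\eta$ is additive and the sign depends only on $\lambda$. Put
$$
f_a(u)=f(u)\,\frac{\sigma(u-r-a)}{\sigma(u-r)}.
$$
Then $f_0=f$, the function $f_a$ has at most simple poles on $\Lambda$
and no others, and
\begin{equation}\label{multiplier}
f_a(u+\lambda)=\chi(\lambda)e^{-a\eta(\lambda)}f_a(u).
\end{equation}
For $\lambda\in\Lambda$ and $\rho\equiv r$, the definition also gives
\begin{equation}\label{local}
f_a(\lambda+u)=\frac{\chi(\lambda)+\cdots}{u},\qquad
f_a(\rho+a+u)=-u\,\bigl(c(\rho)+\cdots\bigr),
\end{equation}
where the dots are holomorphic functions of $(a,u)$ vanishing at
$(0,0)$.

\section{Residues on a Torus}

Let $T=(\Comp/\Lambda)^t$. A \emph{wall} is a subset
$D=\{z\in T\mid \ell_Dz\equiv b_D\}$, given together with a non-zero
integral linear form $\ell_D$. A finite family $\mathcal D$ of walls is
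\emph{transversal} if walls with a common point always have linearly
independent forms. Fix such a family, and a meromorphic function $\Phi$
on $T$ with no poles outside the walls.

Let $D_1,\dots,D_t\in\mathcal D$ have forms $\ell_1,\dots,\ell_t$, and
let $\delta=\det(\ell_1,\dots,\ell_t)$. If $\delta\neq0$, these walls
meet in finitely many points $P$. No other wall contains $P$, so $\Phi$
has a Laurent expansion at $P$ in the coordinates $u_k=\ell_k(z-P)$. We
set
$$
[D_1,\dots,D_t]=\frac1\delta\sum_P
\bigl(\text{coefficient of }u_1^{-1}\cdots u_t^{-1}
\text{ in $\Phi$ at }P\bigr).
$$
If $\delta=0$, we set the bracket equal to $0$. The bracket is
alternating in its arguments.

\begin{lemma}
For any $D_1,\dots,D_{t-1}\in\mathcal D$,
$$
\sum_{D\in\mathcal D}[D_1,\dots,D_{t-1},D]=0.
$$
\end{lemma}

\begin{proof}
We may assume that $\ell_1,\dots,\ell_{t-1}$ are independent. Then
$C=D_1\cap\dots\cap D_{t-1}$ is a finite disjoint union of elliptic
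curves. Choose a linear form $\ell$ with
$\det(\ell_1,\dots,\ell_{t-1},\ell)=1$. Near $P\in C$ use the
coordinates $u_1,\dots,u_{t-1}$ and $y=\ell(z-P)$. Moving $P$ along $C$
only translates $y$. Hence
$$
\omega=\Bigl(\frac1{(2\pi i)^{t-1}}
\int_{|u_1|=\dots=|u_{t-1}|=\eps}\Phi\,du_1\cdots du_{t-1}\Bigr)dy
\qquad(\eps\text{ small})
$$
is a well-defined holomorphic $1$-form on $C$ away from the other
walls.

Suppose that another wall $D$ meets $C$ at $P$. By transversality,
$\delta=\det(\ell_1,\dots,\ell_{t-1},\ell_D)\neq0$ and no further wall
contains $P$. The coordinate $u_t=\ell_D(z-P)$ is $\delta y$ plus a
linear combination of $u_1,\dots,u_{t-1}$. To find the residue of
$\omega$ at $P$, integrate over a small circle $|y|=\eps'$, with
$\eps\ll\eps'$, and do the integration in $y$ first. The only possible
pole inside the circle is $u_t=0$, and $dy=du_t/\delta$. So the residue
is the contribution of $P$ to $[D_1,\dots,D_{t-1},D]$. The lemma now
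says that the residues of $\omega$ on $C$ add up to zero.
\end{proof}

\begin{lemma}
If $\mathcal D=\{A_1,\dots,A_t,B_1,\dots,B_t\}$, then
$$
[A_1,\dots,A_t]=(-1)^t[B_1,\dots,B_t]+R(\Phi),
$$
where $R(\Phi)=\sum_{k=1}^t(-1)^kR_k$ and
$$
R_k=\sum_{D\in\{A_1,\dots,A_{k-1},B_{k+1},\dots,B_t\}}
[B_1,\dots,B_{k-1},D,A_{k+1},\dots,A_t].
$$
Every bracket in $R(\Phi)$ contains both $A_j$ and $B_j$ for some $j$.
\end{lemma}

\begin{proof}
Let $I_k=[B_1,\dots,B_k,A_{k+1},\dots,A_t]$. Lemma 2, applied in the
$k$-th slot, reads $I_{k-1}+I_k+R_k=0$. Take the alternating sum over
$k$. The last assertion is clear from the range of $D$.
\end{proof}

\section{Complete Intersections}

Let $\varphi$ be the elliptic genus with characteristic series $uf(u)$,
as in \cite{HBJ}, \cite{GO}. Let $x_1,\dots,x_t$ be the hyperplane
classes of $\prod_j\CP^{N_j-1}$. Let $X(M)$ be the transverse
intersection of stably almost complex hypersurfaces dual to
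$\mu_1x,\dots,\mu_tx$. Its stable tangent bundle has the Chern roots
$x_j$, taken $N_j$ times, less the roots $\mu_ix$, and its fundamental
class is dual to $\prod_i\mu_ix$. So $\varphi(X(M))$ is the coefficient
of $\prod_jx_j^{N_j-1}$ in
$\prod_j(x_jf(x_j))^{N_j}/\prod_if(\mu_ix)$. Equivalently, it is the
coefficient of $z_1^{-1}\cdots z_t^{-1}$ at $0$ in
$$
F(z)=\frac{f(z)^N}{f(\mu_1z)\cdots f(\mu_tz)},\qquad
f(z)^N=\prod_jf(z_j)^{N_j}.
$$

From now on we make the assumption of \cite{GO}:
\begin{equation}\label{level}
\text{the exponent of $G$ divides }N_j-\sum_im_{ij}\text{ for every }j.
\end{equation}
Then $F$ is a function on $T$. Let $Z\subset T$ be the set of the
$(\det M)^2$ solutions of $\mu_1z\equiv\dots\equiv\mu_tz\equiv r$, and
let
$$
S=\sum_{z\in Z}\frac{f(z)^N}{c(\mu_1z)\cdots c(\mu_tz)}.
$$
By \eqref{level}, each term depends only on the class of $z$ in $T$.
This is the sum of \cite{GO}. Indeed, choose zeroes $r_i$ of $f$ and a
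vector $s$ with $\mu_is=r_i$, and write $z=s+h$. Then \eqref{modulus}
gives
$$
S=\frac1{c(r_1)\cdots c(r_t)}\sum_{h\in M^{-1}\Lambda^t/\Lambda^t}
\chi\Bigl(-\sum_i\mu_ih\Bigr)f(s+h)^N .
$$
Theorem 9 of \cite{GO} asserts that
$\varphi(X(M))=(-1)^{t+1}S/\det M$.

For small $w\in\Comp^t$, consider the walls
$$
A_j=\{z_j\equiv0\},\qquad B_i=\{\mu_iz\equiv r+w_i\}.
$$
We call $w$ \emph{generic} if they form a transversal family. A
dependent set of their forms satisfies an integral relation in which
the coefficients $b_i$ of the $\mu_i$ are not all zero. If the
corresponding walls have a common point, then
$\sum_ib_i(r+w_i)\in\Lambda$. Fixing one relation for each dependent
set, we see that all $w$ outside a locally finite union of hyperplanes
are generic. Limits as $w\to0$ are taken over generic $w$. Finally, put
$$
F_w(z)=\frac{f(z)^N}{\prod_if(\mu_iz-w_i)},\qquad
S(w)=\sum_{z\in Z}\frac{f(z+M^{-1}w)^N}{c(\mu_1z)\cdots c(\mu_tz)}.
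$$

\begin{theorem}
For every $M$ with $\det M\neq0$ that satisfies \eqref{level},
$$
\varphi(X(M))=\lim_{w\to0}\Bigl(\frac{S(w)}{\det M}+R(F_w)\Bigr).
$$
In particular, if no point of $Z$ has a coordinate in $\Lambda$, so
that $S$ is defined, then
$$
\varphi(X(M))=\frac{S}{\det M}+\lim_{w\to0}R(F_w).
$$
\end{theorem}

\begin{proof}
Apply Lemma 3 to $F_w$. The walls $A_j$ meet only at $0$, and
$[A_1,\dots,A_t]$ is an integral of $F_w$ over a fixed small torus
about $0$. So it tends to $\varphi(X(M))$. The walls $B_i$ meet at the
points $z+M^{-1}w$ with $z\in Z$. There the $i$-th factor of the
denominator is $f(\mu_iz+u_i)=-c(\mu_iz)u_i+\cdots$, and the numerator
is holomorphic. Hence $(-1)^t[B_1,\dots,B_t]=S(w)/\det M$.
\end{proof}

Now let $(M,N)$ be admissible. We first give a meaning to all the terms
of $S$. If $z\in Z$ and $z_j\in\Lambda$, the congruence
$\mu_jz\equiv r$ forces $j\to k$ for some $k$, and $z_k\equiv r$. Thus
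$f(z)^N$ contains both a pole and a zero. We pair each of the $N_j$
factors $f(z_j)$ with a factor $f(z_k)$. The inequality in Definition 1
provides enough factors to do this for all such $j$ at once. Each pair
is given its limit along the line on which $\mu_j$ is constant:
\begin{equation}\label{pair}
\lim_{\eps\to0}f(z_j+\eps)f(z_k-m_{jj}\eps)=m_{jj}\,\chi(z_j)\,c(z_k).
\end{equation}
In particular, the term is $0$ if a vanishing factor remains unpaired.

\begin{theorem}
If $(M,N)$ is admissible, $\det M\neq0$, and \eqref{level} holds, then
$$
\varphi(X(M))=\frac{S}{\det M}.
$$
\end{theorem}

\begin{proof}
We repeat the last proof, but move the zeroes of $F$ along with the
walls $B_j$. Let $n_k=N_k-\sum_{j\to k}N_j\geq0$. Define
$v\in\Comp^t$, linear in $w$, by the equations
$\sum_im_{ik}v_i=\sum_{j\to k}N_jw_j$, and put
$$
g_k=f^{n_k}\prod_{j\to k}f_{w_j}^{N_j},\qquad
\Phi_w(z)=\prod_kg_k(z_k)\,
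\prod_i\frac{f_{v_i}(r+w_i-\mu_iz)}{c(r)}.
$$
By \eqref{multiplier}, \eqref{level} and the choice of $v$, the
function $\Phi_w$ is $\Lambda$-periodic in each variable. Its only
poles are of order at most $N_j$ on $A_j$ and at most $1$ on $B_i$. By
\eqref{modulus}, $\Phi_0=F$. So for $\Phi_w$ we again have
$[A_1,\dots,A_t]\to\varphi(X(M))$.

\emph{The remainder $R(\Phi_w)$ is zero.} Consider a point $P$
contributing to a bracket that contains $A_j$ and $B_j$. Since
$r+w_j\notin\Lambda$, we must have $j\to k$ for some $k$, and
$P_k\equiv r+w_j$. Two of the local coordinates at $P$ are $x=z_j-P_j$
and $y=\mu_j(z-P)$, and $z_k-P_k=y-m_{jj}x$. The function $g_k$
vanishes to order at least $N_j$ at $P_k$. Hence the expansion of
$\Phi_w$ at $P$ is
$$
\frac{(y-m_{jj}x)^{N_j}}{x^{N_j}\,y}
$$
times a series with no negative powers of $x$ or $y$. All its monomials
have total degree at least $-1$ in $x$ and $y$, so none of them
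involves $x^{-1}y^{-1}$.

\emph{The bracket $(-1)^t[B_1,\dots,B_t]$ tends to $S/\det M$.} Let
$z\in Z$ and $\eps=M^{-1}w$. At the point $z+\eps$, the factor
$f_{v_i}(r-\mu_iz-u_i)/c(r)$ has a simple pole in $u_i$. By
\eqref{local} and \eqref{modulus}, its residue tends to
$-1/c(\mu_iz)$. It remains to see that
$\prod_kg_k(z_k+\eps_k)\to f(z)^N$.

This is clear if no $z_j$ lies in $\Lambda$. If $z_j\in\Lambda$ and
$j\to k$, then $\eps_k=w_j-m_{jj}\eps_j$. Pair each of the $N_j$
factors $f_a$ of $g_j$ with one of the $N_j$ factors $f_{w_j}$ of
$g_k$. By \eqref{local},
$$
f_a(z_j+\eps_j)\,f_{w_j}(z_k+w_j-m_{jj}\eps_j)\longrightarrow
m_{jj}\,\chi(z_j)\,c(z_k),
$$
which is the value \eqref{pair}. The unpaired factors are continuous at
$w=0$. The theorem now follows from Lemma 3.
\end{proof}

Reordering the rows changes neither $X(M)$ nor $S$. So Lemma 1 gives
the following.

\begin{corollary}
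Suppose that \eqref{level} holds, that all the equations have degree at
least $3$, and that their sum has an isolated critical point at $0$.
Then $\varphi(X(M))=S/|\det M|$.
\end{corollary}

\section{The Level 2 Case}

Let $\Lambda=\Intg+\Intg\tau$, $L=\Intg+2\Intg\tau$ and
$\chi(a+b\tau)=(-1)^b$. With $e_1=\wp(1/2)$, we have
$$
f(u)=\sqrt{\wp(u)-e_1}=\frac1u-\frac{e_1}2u+\cdots .
$$
We take $r=1/2$ and write $c=c(1/2)$.

For $t=1$ every pair is admissible. If $m\geq1$ and $N-m$ is even,
Theorem 2 gives the formula of Eguchi and Jinzenji \cite{EJ},
\cite[Theorem 11]{GO}:
$$
\varphi(X(m))=\frac1{mc}\sum_{0\leq a,b<m}(-1)^b
f\Bigl(\frac{1/2+a+b\tau}{m}\Bigr)^N .
$$

The other example in \cite{GO} has $N=(4,3,2)$ and
$Mz=(3z_1,\ z_1+2z_2,\ z_2+2z_3)$. It is admissible, with $3\to2\to1$.
The $144$ points of $Z$ are
$$
\Bigl(\frac16,\frac16,\frac16\Bigr)+
\lambda\Bigl(\frac13,-\frac16,\frac1{12}\Bigr),\qquad
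\lambda\in\Lambda/12\Lambda,
$$
and Theorem 2 gives \cite[Theorem 12]{GO}:
$$
\varphi(X(M))=\frac1{12c^3}\sum_{\lambda}\chi(\lambda)\,
f\Bigl(\frac16+\frac\lambda3\Bigr)^4
f\Bigl(\frac16-\frac\lambda6\Bigr)^3
f\Bigl(\frac16+\frac\lambda{12}\Bigr)^2 .
$$
Some terms here are indeterminate. For instance, $\lambda=1$ gives
$f(1/2)^4f(0)^3f(1/4)^2$. Since $4>3>2$, our rule assigns the value $0$
to all such terms.

We end with two counterexamples to \cite[Theorem 9]{GO}. Both satisfy
\eqref{level}, and in both all the terms of $S$ are defined.

\begin{example}
Let $N=(2,2)$ and $M=\operatorname{diag}(2,2)$. Then $X(M)$ consists of
four points, so $\varphi(X(M))=4$. For $z\in Z$, \eqref{modulus} gives
$f(z_j)^2=c(2z_j)$. Each of the $16$ terms of $S$ is therefore $1$, and
$(-1)^{t+1}S/\det M=-4$.
\end{example}

\begin{example}
Let $N=(3,3)$ and
$$
M=\begin{pmatrix}1&2\\2&3\end{pmatrix}.
$$
Since $\det M=-1$, the set $Z$ is the single point $(1/2,1/2)$, and
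$S=0$. On the other hand, $X(M)$ is a surface in $\CP^2\times\CP^2$.
With $x,y$ the hyperplane classes, it is dual to
$(x+2y)(2x+3y)=2x^2+7xy+6y^2$, and
$$
p_1=3x^2+3y^2-(x+2y)^2-(2x+3y)^2=-2x^2-16xy-10y^2 .
$$
So $p_1[X(M)]=-12-112-20=-144$, and
$$
\varphi(X(M))=-\frac{e_1}2\,p_1[X(M)]=72e_1 .
$$
This is non-zero, for example, when $\tau=i$. Hence no formula of the
form $\varphi(X(M))=\pm S/\det M$ holds for all $M$. Here the walls are
transversal already at $w=0$, and the whole genus is the term $R(F)$ of
Theorem 1.
\end{example}

\end{document}
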